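# Conductive homogeneity at p = 1: construction of the 1-energy, perimeters, and the failure of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kigami constructed $p$-energies on $p$-conductively homogeneous compact metric spaces for $p$ above the Ahlfors regular conformal dimension. On Sierpiński carpets this has since been extended to all $p>1$. We treat the remaining exponent $p=1$ on general spaces. We construct a $1$-energy satisfying the coarea formula, characterize the sets of finite energy by the Hausdorff measure of their essential boundaries, and express the scaling constant through the topological Hausdorff dimension. We prove that generalized Sierpiński carpets are $1$-conductively homogeneous in every dimension. On such a carpet the continuous functions of finite energy are either dense or all constant. The standard carpet is of the second kind, so Kigami's regularity problem has a negative answer at $p=1$.

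## 1. Introduction

We start from a classical fact. Let $P_nf$ be the averages of $f$ over the dyadic subcubes of $[0,1]^D$ of side $2^{-n}$. The sums
$$2^{-n(D-1)}\sum_{u\sim v}|P_nf(u)-P_nf(v)|$$
over neighboring cubes stay bounded exactly when $f$ has bounded variation. By the coarea formula and the theorems of De Giorgi and Federer, the total variation equals $\int\mathcal H^{D-1}(\partial^*\{f>t\})\,dt$, where $\partial^*$ is the essential boundary. Our aim is to obtain the same picture on compact metric spaces.

Kigami [K, Theorem 1.3] proved the following for a $p$-conductively homogeneous space $K$ with $p>\dim_{AR}K$. The rescaled discrete $p$-energies define a Banach space $\mathcal W^p$ which is dense in $C(K)$ and carries a Markovian $p$-energy with two-sided resistance estimates. He asked what survives for $p\in[1,\dim_{AR}K]$, and in particular whether $\mathcal W^p\cap C(K)$ is still dense in $C(K)$ [K, Sections 7 and 20].

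Later work has concentrated on $p>1$. Cao, Chen and Kumagai [CCK] showed that $\mathcal W^p\subseteq C(K)$ only if $p>\dim_{AR}K$. Murugan and Shimizu [MS] proved conductive homogeneity and density for the standard Sierpiński carpet, and Murugan [M] did so for all generalized Sierpiński carpets. All three papers assume $1<p<\infty$. At $p=1$, [K, Section 7] supplies a Banach space and a Markovian semi-norm, but its construction of non-constant functions uses reflexivity. The theory of BV functions in [ABC] needs a weak Bakry–Émery estimate with the critical exponent, which is available on nested fractals but, to our knowledge, not on carpets.

We use the notation of [K]. The space $K$ is divided into cells $K_w$, $w\in T_n$, of size $r^n$ and level $|w|=n$. The set $E_n^*$ consists of the pairs of distinct intersecting $n$-cells, and $S^j(w)$ is the set of descendants of $w$ in the $j$-th generation. Fix points $x_w\in K_w$ and put $B(w,a)=B(x_w,ar^{|w|})$; all balls are closed. We write $(f)_w=P_nf(w)$ for the $\mu$-mean of $f$ on $K_w$, and identify $g\in\ell(T_n)$ with a step function. Given $\sigma>0$, define a measure and an energy by
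$$\nu_g(V)=\frac{\sigma^n}2\sum_{(u,v)\in E_n^*,\ x_u\in V}|g(u)-g(v)|,\qquad \mathcal E^n(g)=\nu_g(K).$$

**Definition 1.1.** $K$ is *$1$-conductively homogeneous* if there are $\sigma,A,C>0$ such that the following hold for all $1\le k\le n$ and $w\in T_k$.

- **(C1)** Some $U\subseteq T_n$ contains $S^{n-k}(w)$, has all its cells in $B(w,A)$, and satisfies $\mathcal E^n(1_U)\le C\sigma^k$.
- **(C2)** $|(g)_w-(g)_v|\le C\sigma^{-k}\nu_g(B(w,A))$ for all $(w,v)\in E_k^*$ and $g\in\ell(T_n)$.

Kigami's condition with $p=1$ implies this one, by [K, Theorem 8.1]; for (C1), take a level set of the optimal function. The same is true of the variant with covering systems in the published version of [K]. Allowing a ball in (C2) matters even for the square, where two cells may share only a corner.

Set
$$\delta=\frac{\log\sigma}{\log r},\qquad \mathcal N(f)=\sup_n\mathcal E^n(P_nf),\qquad \mathcal W^1=\{f\in L^1(K,\mu):\mathcal N(f)<\infty\}.$$
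The essential boundary $\partial^*E$ is the set of points at which both $E$ and $K\setminus E$ have positive upper density. We write $\mathcal H^\delta$ for the spherical Hausdorff measure. The content $\mathcal H^\delta_\infty$ is the infimum of $\sum\rho_i^\delta$ over covers by balls of radii $\rho_i>0$. The topological Hausdorff dimension $\dim_{tH}K$ [BBE] is the infimum of those $s$ for which $K$ has a basis of open sets whose boundaries have Hausdorff dimension at most $s-1$.

**Theorem 1.2.** *Suppose that $K$ satisfies [K, Assumption 2.15] and is $1$-conductively homogeneous.*

1. *There is a lower semicontinuous $\widehat{\mathcal E}:L^1(K,\mu)\to[0,\infty]$ with $\widehat{\mathcal E}\asymp\mathcal N$. It is a semi-norm on $\mathcal W^1$ and vanishes only on constants. It does not increase under $1$-Lipschitz maps of $\mathbb R$, and*
$$\widehat{\mathcal E}(f\vee g)+\widehat{\mathcal E}(f\wedge g)\le\widehat{\mathcal E}(f)+\widehat{\mathcal E}(g),\qquad \widehat{\mathcal E}(f)=\int_{\mathbb R}\widehat{\mathcal E}(1_{\{f>t\}})\,dt .$$
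2. *For every Borel set $E$ we have $\widehat{\mathcal E}(1_E)\asymp\mathcal H^\delta(\partial^*E)$. In particular, $1_E\in\mathcal W^1$ if and only if $\mathcal H^\delta(\partial^*E)<\infty$.*
3. *For every $F\subseteq K$,*
$$\inf\{\|f\|_1+\widehat{\mathcal E}(f): f\ge1\text{ a.e. on an open set containing }F\}\asymp\mathcal H^\delta_\infty(F).$$
4. *Every continuous function is a uniform limit of simple functions in $\mathcal W^1$, but $\mathcal W^1\not\subseteq C(K)$.*
5. *$\delta=\dim_{tH}K-1$.*

Part (3) takes the place of the resistance estimate in Kigami's theorem, and part (4) takes the place of density. Parts (2) and (5) describe $\mathcal W^1$ and $\sigma$ without reference to the approximating graphs.

**Corollary 1.3.** *Suppose in addition that $\mu$ is $\alpha$-Ahlfors regular, and put*
$$[f]_\beta=\sup_{0<\rho\le1}\rho^{-\alpha-\beta}\iint_{d(x,y)<\rho}|f(x)-f(y)|\,d\mu\, d\mu,\qquad \beta_1=\alpha-\dim_{tH}K+1.$$
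*Then $[f]_{\beta_1}\asymp\mathcal N(f)$. For $\beta>\beta_1$, only constants have $[f]_\beta<\infty$.*

The next theorem is the endpoint case of the main result of [M].

**Theorem 1.4.** *Every generalized Sierpiński carpet, in every dimension, is $1$-conductively homogeneous.*

Together with Corollary 1.3, it proves the formula for the critical $L^1$ Besov exponent of these carpets conjectured in [ABC, Section 5]. We do not address the part of that conjecture concerning the Bakry–Émery condition.

One would like to improve Theorem 1.2(4) to density of $\mathcal W^1\cap C(K)$ in $C(K)$. This is impossible.

**Theorem 1.5.**

1. *On a generalized Sierpiński carpet, $\mathcal W^1\cap C(K)$ is either dense in $C(K)$ or equal to the constants.*
2. *On the standard Sierpiński carpet it equals the constants.*
3. *On the planar carpet obtained by removing a central $b\times b$ block from an $L\times L$ grid, it is dense whenever $b\ge2$.*

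Several of our methods have earlier sources. In spaces with a classical $1$-Poincaré inequality, the two halves of Theorem 1.2(2) are due to Ambrosio [A] and Lahti [L], and part (3) is due to [KKST]. The nested-ball argument of Lemma 4.3 follows the pattern of Federer's and Lahti's proofs. Our setting has no upper gradients, and $\delta$ need not be $\alpha-1$. The coarea formula for $\Gamma$-limits is proved as in [CGL]. The reflection arguments in Section 6 come from [BB, BK]; see also [AE]. Lemma 6.2 is a discrete form of the Whitney blending of Eriksson-Bique [E].

Section 2 fixes the framework and proves a discrete isoperimetric inequality. Sections 3–5 prove Theorem 1.2 and Corollary 1.3. Sections 6 and 7 prove Theorems 1.4 and 1.5, and Section 8 lists open problems.

## 2. Framework

We use only the following consequences of [K, Assumption 2.15].

- **(F1)** $K$ is compact and connected with diameter $1$, and $\mu$ is a doubling probability measure. We have $T_0=\{\phi\}$, $K_\phi=K$ and $\#T_1\ge2$. Each cell is compact, connected, and the union of its children. Distinct cells of one level meet in a null set.
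- **(F2)** An $n$-cell has diameter at most $Cr^n$ and contains a ball of radius $cr^n$.
- **(F3)** For each $a$ there is $M$ such that two $n$-cells at distance at most $ar^n$ are joined by a path of length at most $M$ in $(T_n,E_n^*)$.

Thus the graphs have bounded degree, and $T_n$ and $S^j(w)$ are connected. For fixed $a$, the balls $B(w,a)$, $w\in T_n$, have bounded overlap and measure comparable to $\mu(K_w)$. Also $P_nf\to f$ in $L^1$. The letters $c$ and $C$ denote positive constants depending only on the data. Through Section 5 we assume (C1) and (C2).

**Lemma 2.1.**

1. *If $k\le n$ and $g\in\ell(T_n)$, then $\mathcal E^k(P_kg)\le C\mathcal E^n(g)$. Hence $\mathcal N(f)\le C\liminf\mathcal E^n(g_n)$ whenever $g_n\in\ell(T_n)$ converges weakly to $f$ in $L^1$, possibly along a subsequence.*
2. *We have $\delta\ge0$. If $\rho\ge r^n$, there is $U\subseteq T_n$ which contains every cell meeting $B(x,\rho)$, lies in $B(x,C\rho)$, and has $\mathcal E^n(1_U)\le C\rho^\delta$.*
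3. *If $w\in T_k$, $y\in B(w,a)$ and $\rho\le ar^k$, then $\mu(B(y,\rho))\le C_a\rho^\delta\sigma^{-k}\mu(K_w)$.*
4. *$\#S^j(w)\ge c\,\sigma^{-j}r^{-j}$.*

*Proof.* (1) Sum (C2) over $E_k^*$, using bounded overlap.

(2) When $|w|$ is large, the set in (C1) is a proper subset of $T_n$ and so has a boundary edge. Letting $n\to\infty$ gives $\sigma\le1$. For the second claim, choose $k\le n$ with $r^k\asymp\min\{\rho,1\}$, and take the union of the sets in (C1) over the $k$-cells meeting the ball.

In (3) and (4) we may assume $k=|w|\ge1$, so that $w$ has a neighbor $v$.

(3) For $u\in S^j(w)$, apply (C2) to $g=1_{\{u\}}$. This gives $\mu(K_u)\le C\sigma^j\mu(K_w)$, and the claim follows by doubling.

(4) Choose $B(x,cr^k)\subseteq K_w$, and let $g=P_{k+j}\psi$ with $\psi=(1-d(x,\cdot)/(cr^k))_+$. Then $(g)_w\ge c'$ and $(g)_v=0$. The differences of $g$ along edges are at most $Cr^j$, and they vanish unless an endpoint lies in $S^j(w)$. So (C2) gives $c'\le C\sigma^jr^j\#S^j(w)$. ∎

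Fix $A_1$ so large that $B_w=B(w,A_1)$ contains all neighbors of $w$ and all balls $B(x,r^{|w|})$ with $x\in K_w$. For a Borel set $E$ put
$$\theta_E(w)=\frac{\min\{\mu(E\cap B_w),\mu(B_w\setminus E)\}}{\mu(K_w)}.$$

**Lemma 2.2.** *There is $A_2\ge A_1$ such that, for $k\le n$, $w\in T_k$ and $F\subseteq T_n$,*
$$\theta_F(w)\le C\sigma^{-k}\nu_{1_F}(B(w,A_2)).$$

*Proof.* Let $g=1_F$ and $\varepsilon(u)=\sigma^{-|u|}\nu_g(B(u,A_2))$, with $A_2$ large. By (F3) and (C2), the means of $g$ on the $k$-cells meeting $B_w$ are within $C\varepsilon(w)$ of $(g)_w$. Therefore
$$\theta_F(w)\le C\big(\min\{(g)_w,1-(g)_w\}+\varepsilon(w)\big).$$
Since $g$ takes only the values $0$ and $1$, it suffices to find an $n$-cell on which $g$ is within $C\varepsilon(w)$ of $(g)_w$.

Let $i\le j$ and $|u|+i\le n$. Applying (C2) along paths in $S^i(u)$ gives $|(g)_{u'}-(g)_u|\le C_j\varepsilon(u)$ for all $u'\in S^i(u)$.

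For large $j$, the balls $B(u',A_2)$, $u'\in S^j(u)$, lie in $B(u,A_2)$, and their overlap is bounded independently of $j$. By Lemma 2.1(4), one of them has $\varepsilon(u')\le Cr^j\varepsilon(u)$. Fix $j$ with $Cr^j\le1/2$.

Starting from $w$, descend $j$ generations at a time to such a cell. When fewer than $j$ generations remain, pass to any descendant of level $n$. The mean changes by at most $2C_j\varepsilon(w)$ in total. ∎

## 3. Construction of the 1-energy

*Proof of Theorem 1.2(1).* Extend $\mathcal E^n$ to $L^1$ by the value $+\infty$ outside $\ell(T_n)$. Since $L^1$ is separable, a subsequence $\Gamma$-converges [D, Theorem 8.5]. Call the limit $\widehat{\mathcal E}$. It is lower semicontinuous.

Since $P_nf\to f$, we have $\widehat{\mathcal E}\le\mathcal N$. Lemma 2.1(1), applied to a recovery sequence, gives $\mathcal N\le C\widehat{\mathcal E}$. The graphs are connected, so $\mathcal N$ vanishes only on constants. The semi-norm property, the contraction property and the lattice inequality hold for each $\mathcal E^n$, and they pass to the limit along recovery sequences.

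Each $\mathcal E^n$ satisfies the coarea formula. If $g_n\to f$ is a recovery sequence, then
$$\int\|1_{\{g_n>t\}}-1_{\{f>t\}}\|_1\,dt=\|g_n-f\|_1\to0.$$
So along a subsequence the level sets converge for a.e. $t$, and Fatou's lemma gives $\int\widehat{\mathcal E}(1_{\{f>t\}})\,dt\le\widehat{\mathcal E}(f)$.

Conversely, $\widehat{\mathcal E}$ is sublinear and lower semicontinuous, so it is the supremum of the continuous linear functionals $\Lambda\le\widehat{\mathcal E}$. Each of them has $\Lambda(1)=0$. Hence
$$\Lambda(f)=\int\Lambda(1_{\{f>t\}})\,dt\le\int\widehat{\mathcal E}(1_{\{f>t\}})\,dt.\qquad∎$$

**Lemma 3.1.** *For every ball there is a Borel set $U$ with $B(x,\rho)\subseteq U\subseteq B(x,C\rho)$ and $\widehat{\mathcal E}(1_U)\le C\rho^\delta$.*

*Proof.* Let $\psi$ be a weak-$*$ limit point in $L^\infty$ of the indicators given by Lemma 2.1(2). Then $\psi=1$ a.e. on $B(x,\rho)$ and $\psi=0$ a.e. off $B(x,C\rho)$. By Lemma 2.1(1), $\mathcal N(\psi)\le C\rho^\delta$. The coarea formula provides a suitable set $\{\psi>t\}$ with $0<t<1$, which we modify on a null set. ∎

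*Proof of Theorem 1.2(4).* Cover $K$ by finitely many balls $B(x_i,\rho)$, and let $U_i$ be the sets of Lemma 3.1. By the lattice inequality, the sets $U_i'=U_i\setminus\bigcup_{j<i}U_j$ have finite energy. For $f\in C(K)$, the functions $\sum f(x_i)1_{U_i'}$ tend to $f$ uniformly as $\rho\to0$. For small $\rho$, the function $1_{U_1}$ has no continuous version, because $K$ is connected. ∎

## 4. Essential boundaries

Fix $\gamma>0$ such that $2\gamma\max\{\mu(K_w),\mu(K_v)\}<\mu(K_v)$ whenever $v$ is $w$, a neighbor of $w$, or a child of $w$. Given a Borel set $E$, call $w$

- *empty* if $\mu(E\cap B_w)<\gamma\mu(K_w)$;
- *full* if $\mu(B_w\setminus E)<\gamma\mu(K_w)$;
- *mixed* otherwise, that is, if $\theta_E(w)\ge\gamma$.

If $w$ is empty, then neither $w$ nor any of its neighbors or children is full. The same holds with the two words exchanged. All sufficiently small cells containing a density point of $E$ are full. Hence:

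$$\text{a density point of }E\text{ lying in an empty cell lies in a mixed descendant of it.}\tag{4.1}$$

Put $B_w^*=B(w,2A_2)$.

**Lemma 4.1.** *Let $\omega$ be a Borel measure with $\omega(B_u^*)\ge\sigma^{|u|}$ for every mixed $u$ of level at least $k$. Then $\theta_E(w)\le C\sigma^{-k}\omega(B(w,A_3))$ for $w\in T_k$, where $A_3$ is a constant.*

*Proof.* By (F3), every $k$-cell meeting $B_w$ is within a fixed graph distance $M$ of $w$. If some cell within that distance is mixed, the claim follows from $\theta_E\le C$. Otherwise these cells are all of one type, say empty.

By (4.1), almost all of $E\cap B_w$ is covered by their mixed descendants. The $5r$-covering lemma selects such descendants $u_i$ for which the balls $B_{u_i}^*$ are disjoint and their fivefold dilates still cover. By Lemma 2.1(3),
$$\mu(E\cap B_w)\le C\sigma^{-k}\mu(K_w)\sum_i\sigma^{|u_i|}\le C\sigma^{-k}\mu(K_w)\,\omega(B(w,A_3)).\qquad∎$$

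**Lemma 4.2.** *If $1_E\in\mathcal W^1$, there is a measure $\nu$ with $\nu(K)\le2\mathcal N(1_E)$ and $\theta_E(w)\le C\sigma^{-|w|}\nu(B_w^*)$ for all $w$.*

*Proof.* By the discrete coarea formula there are $t_n\in[\frac14,\frac34]$ such that $F_n=\{P_n1_E>t_n\}$ has $\mathcal E^n(1_{F_n})\le2\mathcal N(1_E)$. These sets converge to $E$ in measure. Take a weak limit point $\nu$ of $\nu_{1_{F_n}}$ and pass to the limit in Lemma 2.2. ∎

The next lemma is the main step. It makes no assumption on $E$.

**Lemma 4.3.** *There is $\eta>0$ such that $\mathcal H^\delta_\infty(\partial^*E\cap B_w^*)\ge\eta\sigma^{|w|}$ for every Borel set $E$ and every mixed $w$.*

*Proof.* Let $\eta<1$ be small. Suppose that balls $B_i=B(y_i,\rho_i)$ cover $\partial^*E\cap B_w^*$ and that $\sum\rho_i^\delta\le\eta\sigma^{|w|}$. Call a cell $u$ *light* if
$$\sum_{i:\,B_i\cap B_u^*\ne\emptyset}\rho_i^\delta\le\eta\sigma^{|u|}.$$
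Thus $w$ is light and mixed.

**Claim.** If $u$ is light and mixed, there is a light mixed $v$ with $|v|>|u|$ and $B_v^*\subseteq B_u^*$.

Granting the claim, we obtain nested balls $B_v^*$ shrinking to a point $x\in B_w^*$. Since the cells $v$ are mixed, $x\in\partial^*E$. So $x\in B_i$ for some $i$, and then $\rho_i^\delta\le\eta\sigma^{|v|}$ along the whole sequence. This is impossible when $\delta>0$ because $\rho_i>0$, and when $\delta=0$ because $\eta<1$.

*Proof of the claim.* Let $k=|u|$ and let $n$ be large. Let $R$ consist of the $n$-cells $v$ with $x_v\in B(u,A_2)$, together with their neighbors. Then $B_v^*\subseteq B_u^*$ for $v\in R$.

Let $I$ index the balls $B_i$ meeting $B_u^*$. Their radii are at most $r^k$, and $I$ is empty if $\delta=0$. The set $I_n=\{i\in I:\rho_i\ge r^n\}$ is finite, and
$$\varepsilon_n=\sum_{i\in I\setminus I_n}\rho_i^\delta\to0.$$

For $i\in I_n$, Lemma 2.1(2) gives $U_i\subseteq T_n$ which contains every $v$ with $B_v^*\cap B_i\ne\emptyset$, lies in $B(y_i,C\rho_i)$, and has energy at most $C\rho_i^\delta$.

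Let $Z_0$ be the set of cells of $R\setminus\bigcup U_i$ that are not light. A ball with index in $I\setminus I_n$ meets $B_v^*$ for boundedly many $v\in T_n$. Hence $\#Z_0\le C\varepsilon_n/(\eta\sigma^n)$.

Put $Z=Z_0\cup\bigcup U_i$. Using Lemma 2.1(3), we get, as $n\to\infty$,
$$\mathcal E^n(1_Z)\le(C\eta+o(1))\sigma^k,\qquad \mu(Z)\le(C\eta+o(1))\mu(K_u).$$
The constants do not depend on $\eta$, and every cell of $R\setminus Z$ is light.

Suppose that no cell of $R\setminus Z$ is mixed. Let $F$ be the set of full $n$-cells outside $Z$. Neighboring cells of $R\setminus Z$ have the same type. So every boundary edge of $F$ within $R$ is a boundary edge of $Z$, and Lemma 2.2 gives $\theta_F(u)\le C\eta+o(1)$.

On the other hand, by the Lebesgue differentiation theorem, the union of the full $n$-cells tends to $E$ in measure. Thus $\theta_F(u)\ge\gamma-C\eta-o(1)$. For small $\eta$ and large $n$, these two bounds contradict each other. ∎

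*Proof of Theorem 1.2(2).* By Lemma 4.3, we may apply Lemma 4.1 with $\omega=\eta^{-1}\mathcal H^\delta|_{\partial^*E}$. For $(w,v)\in E_k^*$ this gives
$$\sigma^k|(1_E)_w-(1_E)_v|\le C\sigma^k\theta_E(w)\le C\mathcal H^\delta(\partial^*E\cap B(w,A_3)).$$
Summing over the edges yields $\mathcal N(1_E)\le C\mathcal H^\delta(\partial^*E)$.

Conversely, let $1_E\in\mathcal W^1$ and take $\nu$ from Lemma 4.2. Every mixed $u$ has $\nu(B_u^*)\ge c\sigma^{|u|}$. Let $O_k$ be the union of the balls $B_u^*$ over the mixed $u$ of level at least $k$. The $5r$-covering lemma gives $\mathcal H^\delta(\bigcap_kO_k)\le C\nu(K)$. It remains to show that $\mathcal H^\delta(\partial^*E\setminus O_k)=0$ for each $k$.

Let $x\in\partial^*E\setminus O_k$, and choose nested cells $w_j\in T_j$ containing $x$. For $j\ge k$ none of them is mixed, so they all have the same type. Since $x\in\partial^*E$, it follows that $\limsup_j\theta_E(w_j)>0$. Lemma 4.1, with $\omega=c^{-1}\nu|_{O_k}$, now gives
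$$\limsup_{\rho\to0}\rho^{-\delta}\omega(B(x,\rho))>0 .$$

Fix $t>0$ and an open set $V\supseteq K\setminus O_k$. By the $5r$-covering lemma, the points of $K\setminus O_k$ at which this upper limit exceeds $t$ have $\mathcal H^\delta$-measure at most $C\omega(V)/t$. Since $\omega(K\setminus O_k)=0$, outer regularity makes this bound arbitrarily small. ∎

## 5. Capacity and dimension

*Proof of Theorem 1.2(3).* Suppose that balls $B(y_i,\rho_i)$ cover $F$; we may assume $\rho_i\le1$. Apply Lemma 3.1 to the doubled balls, and let $f$ be the indicator of the union of the resulting sets. The lattice inequality, lower semicontinuity and Lemma 2.1(3) give $\|f\|_1+\widehat{\mathcal E}(f)\le C\sum\rho_i^\delta$.

Conversely, let $f\in\mathcal W^1$ be admissible. By the coarea formula, some $E=\{f>t\}$ with $0<t<1$ has
$$\mu(E)+\widehat{\mathcal E}(1_E)\le\|f\|_1+\widehat{\mathcal E}(f).$$
If the root $\phi$ is not empty, then $\mu(E)\ge\gamma\ge\gamma\mathcal H^\delta_\infty(F)$. Otherwise (4.1) shows that mixed cells cover $F$. Then Lemma 4.2 and the $5r$-covering lemma give $\mathcal H^\delta_\infty(F)\le C\mathcal N(1_E)$. ∎

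*Proof of Theorem 1.2(5).* Every basis contains a non-empty open set $V$ which is not dense. Then $1_V$ is non-constant and $\partial^*V\subseteq\partial V$. So $\mathcal H^\delta(\partial V)>0$ by part (2), and $\dim_{tH}K\ge\delta+1$.

For the reverse inequality, fix $x\in K$ and $k,m\ge1$. We define sets $U_j\subseteq T_{k+jm}$ inductively. Let $U_0$ consist of the $k$-cells meeting $B(x,r^k)$. Let $Z_j$ be the set of cells of $U_j$ having a neighbor outside $U_j$. To form $U_{j+1}$, add to $S^m(U_j)$ the sets given by (C1) for the cells of $Z_j$.

Every boundary edge of $U_{j+1}$ is a boundary edge of one of the added sets. Hence $\#Z_{j+1}\le C\sigma^{-m}\#Z_j$. Moreover, everything added after stage $j$ lies within $Cr^{k+jm}$ of the cells of $Z_j$.

Let $V$ be the interior of the closure of the union of all cells in $\bigcup_jU_j$. Then $x\in V\subseteq B(x,Cr^k)$. For every $j$, the boundary $\partial V$ is covered by $\#Z_j$ balls of radius $Cr^{k+jm}$. Therefore
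$$\dim_H\partial V\le\delta+\frac{\log C}{m\log(1/r)}.$$
As $x$ and $k$ vary, these sets form a basis. Now let $m\to\infty$. ∎

*Proof of Corollary 1.3.* We have $\beta_1=\alpha-\delta$. Comparing means on neighboring cells gives
$$\mathcal E^n(P_nf)\le Cr^{n(\beta-\beta_1)}[f]_\beta .$$
Hence $\mathcal N(f)\le C[f]_{\beta_1}$. If $[f]_\beta<\infty$ for some $\beta>\beta_1$, then $\mathcal N(f)=0$ by Lemma 2.1(1).

For a set $E$, Lemma 4.2 gives
$$\iint_{d(x,y)<r^k}|1_E(x)-1_E(y)|\,d\mu\,d\mu\le Cr^{2\alpha k}\sum_{w\in T_k}\theta_E(w)\le Cr^{(\alpha+\beta_1)k}\mathcal N(1_E).$$
Integrating over the level sets of $f$ yields $[f]_{\beta_1}\le C\mathcal N(f)$. ∎

## 6. Conductive homogeneity of generalized Sierpiński carpets

Let $Q=[0,1]^D$ and $L\ge3$. Let $S\subseteq\{0,\dots,L-1\}^D$ and $F_s(x)=(x+s)/L$. The attractor $K$ is a *generalized Sierpiński carpet* if the following hold (see [BB] and [M, Definition 1.1]).

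- The set $\bigcup_sF_s(Q)$ is connected, contains the edges of $Q$, and is invariant under the symmetry group $\mathbb B$ of $Q$.
- Two of its cubes that intersect are joined, inside the smallest box containing both, by a chain of its cubes in which consecutive members share a face.

Here $T_n=S^n$, $r=1/L$, and $\mu$ is the uniform self-similar measure. We use the maximum norm. Two cells intersect exactly when their cubes $Q_w=F_w(Q)$ do.

The second condition holds at every level, by induction: reflect a cell along a chain joining the two parents, and then apply the condition inside one parent. We call this property **(ND)**. In particular, $T_n$ is connected through faces. Properties (F1)–(F3) follow.

For a function $g$ and a region $V$, let $\mathcal D(g;V)$ be the sum of $|g(u)-g(v)|$ over the edges inside $V$, without normalization.

A *crossing* is a path in $(T_n,E_n^*)$ from the face $x_1=0$ to the face $x_1=1$. Let $m_n$ be the least number of cells meeting every crossing. By Menger's theorem, there are $m_n$ disjoint crossings.

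**Lemma 6.1.** *There is $\lambda\le\#S/L$ with $m_n\asymp\lambda^n$. Condition (C1) holds with $\sigma=1/\lambda$, and the set $U$ may be taken inside $w$ and its neighbors. Moreover, suppose that $V\subseteq T_k$ is connected through faces, that $u,v\in V$, and that $g\in\ell(S^n(V))$ is constant on each of $u$ and $v$. Then*
$$\lambda^n|(g)_u-(g)_v|\le C\mathcal D(g;V).\tag{6.1}$$

*Proof.* A crossing meets the hyperplanes $x_1=\frac12$ and $x_1=x_j$ for $j\ge2$. The reflections in these hyperplanes generate $\mathbb B$. Hence the union of the $\mathbb B$-images of a crossing is connected, and it touches every face of $Q$.

Take $m_n$ disjoint crossings and symmetrize each in this way. Copy the $i$-th resulting set into every cell of $V$, and call the union $\Gamma_i(V)$. Copies in cells sharing a face are mirror images of each other, so $\Gamma_i(V)$ is connected. Each $(k+n)$-cell belongs to at most $\#\mathbb B$ of these sets. Summing over $i$ proves (6.1) with $m_n$ in place of $\lambda^n$.

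Next take $m_k$ disjoint crossings of $T_k$. By (ND), enlarge them to sets $V_l$ which are connected through faces and have bounded overlap. Each $\Gamma_i(V_l)$ contains a crossing of $T_{k+n}$. Hence $m_{k+n}\ge cm_km_n$.

For the opposite bound, let $\widehat Z\subseteq T_n$ be the union of the $\mathbb B$-images of a minimal set meeting all crossings. For $w\in T_k$, let $Z(w)$ be the union of the copies of $\widehat Z$ in the neighbors of $w$. Let $\varphi_k:K\to K$ be the folding map, which applies the tent map of slope $\pm L^k$ to each coordinate.

Consider a path in $T_{k+n}$ from $w$ to the boundary of the block of $3^D$ cubes centered at $Q_w$. It crosses a slab of width $L^{-k}$ inside the block and outside $w$. The image of that portion under $\varphi_k$ joins opposite faces of $Q$, so it meets $\widehat Z$. Thus the path meets $Z(w)$.

This has two consequences. First, the component of $T_{k+n}\setminus Z(w)$ containing $S^n(w)$ stays in the block and has at most $Cm_n$ boundary edges. Second, taking the union of the sets $Z(w)$ over a minimal set at level $k$ gives $m_{k+n}\le Cm_km_n$.

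Fekete's lemma now yields $m_n\asymp\lambda^n$. Each of the $L^n$ layers perpendicular to the first axis meets every crossing, so $\lambda\le\#S/L$. ∎

Let $D_n$ be the least constant such that
$$|(g)_w-(g)_v|\le D_n\lambda^{-n}\mathcal D(g;w\cup v)$$
for cells $w,v$ sharing a face and functions $g$ on their $n$-th descendants. It is finite and independent of the pair. By (ND), condition (C2) will follow once $D_n$ is shown to be bounded.

Fix $n$ and put $D^*=\max\{1,D_0,\dots,D_{n-1}\}$. Say that a cell has *depth* $j$ if $g$ is defined on its $j$-th descendants. Chaining through faces gives
$$|(g)_u-(g)_{u'}|\le CD^*\lambda^{-j}\mathcal D(g;V)\tag{6.2}$$
in each of the following cases:

- $u$ has depth $j\le n$, $u'$ is a child of $u$, and $V=u$;
- $u$ and $u'$ intersect and have depth $j<n$, and $V$ is the smallest box containing both.

Call a cell $w$ *admissible* if $\operatorname{dist}(Q_w,\partial Q)\ge10L^{-|w|}$. Such cells exist because $(1/L,\dots,1/L)\in K$. Fix a maximal admissible cell $o$.

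**Lemma 6.2.** *Let $|o|<m\le n$ and $g\in\ell(T_m)$. There is $g'\in\ell(T_m)$ which equals $g$ on the cells touching $\partial Q$, equals the constant $(g)_o$ on $o$, and satisfies $\mathcal D(g';Q)\le CD^*\mathcal D(g;Q)$.*

*Proof.* Let $\mathcal P$ consist of the maximal admissible cells of level less than $m$, together with the $m$-cells not contained in any of them. For $w\in\mathcal P$ of level less than $m$, let $U_w\subseteq T_m$ be the set from Lemma 6.1. For $|w|=m$, let $U_w=\{w\}$. In both cases $U_w$ has at most $C\lambda^{m-|w|}$ boundary edges.

Order $\mathcal P$ with $o$ first. Put $g'(x)=(g)_w$, where $w$ is the first cell with $x\in U_w$. This function has the required values on $o$ and along $\partial Q$.

Suppose that $U_w$ and $U_{w'}$ overlap or are adjacent, with $|w|\le|w'|$. Then $Q_{w'}$ lies in the $3L^{-|w|}$-neighborhood $V_w$ of $Q_w$. If $|w|<|w'|$, then $w$ is admissible and the parent of $w'$ is not, so
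$$7L^{-|w|}\le\operatorname{dist}(Q_{w'},\partial Q)<11L^{1-|w'|}.$$
Hence $|w'|\le|w|+1$. The cell $w$ is joined to $w'$ or its parent by at most three steps through intersecting cells in $V_w$. By (6.2),
$$|(g)_w-(g)_{w'}|\le CD^*\lambda^{|w|-m}\mathcal D(g;V_w).$$

An edge whose endpoints receive their values from different cells $w,w'$ is a boundary edge of $U_w$ or $U_{w'}$. Each $w$ has boundedly many such partners $w'$. Therefore
$$\mathcal D(g';Q)\le CD^*\sum_{w\in\mathcal P}\mathcal D(g;V_w).$$
If $|w|<m$, every point of $V_w$ is at distance comparable to $L^{-|w|}$ from $\partial Q$. So the sets $V_w$ have bounded overlap, which finishes the proof. ∎

*Proof of Theorem 1.4.* Let $w,v$ share a face and have depth $n>k+|o|$. Take $u\in S^k(w)$ and $u'\in S^k(v)$, and modify $g$ inside $u$ and inside $u'$ by Lemma 6.2. The differences along edges leaving these two cells are unchanged.

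Apply (6.1) to the modified function and the cells $uo$ and $u'o$. Then use (6.2) to compare the mean on $uo$ with the mean on $u$, and likewise for $u'$. This gives
$$|(g)_u-(g)_{u'}|\le C\lambda^{k-n}\big(\mathcal D(g;w\cup v)+D^*\mathcal D(g;u)+D^*\mathcal D(g;u')\big),$$
with $C$ independent of $k$ and $n$. Averaging over $u$ and $u'$, we obtain
$$D_n\le C\lambda^k+C(\lambda/\#S)^kD^*\le C\lambda^k+CL^{-k}D^* .$$
Fix $k$ with $CL^{-k}\le\frac12$. Induction on $n$ shows that $D_n$ is bounded. ∎

**Example 6.3.** Remove a central $b\times b$ block from an $L\times L$ grid, where $b\ge1$ and $L-b$ is positive and even. At level $n$ there are $(L-b)^n$ complete rows. A column whose digits all lie in the central range has $(L-b)^n$ cells. Hence $\lambda=L-b$. In particular $\sigma=\frac12$ for the standard carpet. The same count gives $\sigma=\frac14$ for the Menger sponge.

## 7. Regularity of $\mathcal W^1$

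*Proof of Theorem 1.5(1).* Let $\mathcal A=\mathcal W^1\cap C(K)$. By Lemma 2.1(1), a Lipschitz function of finitely many members of $\mathcal A$ belongs to $\mathcal A$. So $\mathcal A$ is an algebra. Suppose that it contains a non-constant $f$. By the Stone–Weierstrass theorem, it suffices to find, for each $x$ and $k$, a member of $\mathcal A$ which is positive at $x$ and vanishes outside $B(x,2L^{-k})$.

Choose $n$ so large that no level set of $f$ meets every $n$-cell. The maps $F_w$, $\tau\in\mathbb B$ and $\varphi_k$ send edges to edges or to single cells, with multiplicity bounded in terms of $k$. Hence each component of
$$\Phi=(f\circ F_w\circ\tau\circ\varphi_k)_{w\in T_n,\ \tau\in\mathbb B}$$
belongs to $\mathcal A$.

Suppose that $\Phi$ is constant on a continuum $Y$ of diameter at least $2L^{-k}$. Then $\varphi_k(Y)$ joins opposite faces of $Q$. As in Lemma 6.1, the union of the sets $F_w\tau\varphi_k(Y)$ is connected. The function $f$ is constant on each of them, hence on their union, which meets every $n$-cell. This contradicts the choice of $n$.

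It follows that, for small $\varepsilon$, the component of $x$ in the compact set $Y_\varepsilon=\{|\Phi-\Phi(x)|\le2\varepsilon\}$ lies in the open ball of radius $2L^{-k}$ about $x$. So does some relatively open and closed set $Y'\subseteq Y_\varepsilon$ containing $x$. The function
$$\psi=(\varepsilon-|\Phi-\Phi(x)|)_+1_{Y'}$$
is continuous.

Approximate $\psi$ by $(\varepsilon-|P_m\Phi-\Phi(x)|)_+$ on the $m$-cells meeting $Y'$, and by $0$ elsewhere. Since $Y'$ has positive distance from $Y_\varepsilon\setminus Y'$, this restriction creates no new differences along edges when $m$ is large. Thus $\psi\in\mathcal A$ by Lemma 2.1(1). ∎

*Proof of Theorem 1.5(3).* Consider the Cantor set of numbers whose base-$L$ digits all lie in the central range, and let $G$ be the distribution function of its uniform measure. It is continuous because $b\ge2$.

At level $n$, the function $G(x_1)$ is non-constant on $b^n$ columns. Each of them has $(L-b)^n$ cells, and the oscillation on each cell is $b^{-n}$. By Example 6.3, $G(x_1)\in\mathcal W^1$. Now apply part (1). ∎

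*Proof of Theorem 1.5(2).* Let $K$ be the standard carpet and let $f\in\mathcal W^1\cap C(K)$. We denote the eight children of $w$ by $w^{\uparrow},w^{\nwarrow},w^{\leftarrow}$, and so on. We call $w^\leftarrow,w^\rightarrow$ *horizontal arms* and $w^\uparrow,w^\downarrow$ *vertical arms*.

Let $m$ be the uniform measure on the middle-third Cantor set $\mathbf C$, and let $q(w)=2^{-|w|}$. The segments $[0,1]\times\{y\}$ with $y\in\mathbf C$ lie in $K$. Put
$$H(w)=q(w)\int\operatorname{Var}\big(f\circ F_w(\cdot,y)\big)\,m(dy),\qquad \bar f(w)=\iint f\circ F_w\,dm\,dm,$$
and define $V(w)$ in the same way using vertical segments. If two cells of one level share a vertical side, then
$$q(u)|\bar f(u)-\bar f(u')|\le H(u)+H(u').\tag{7.1}$$
The same holds for a horizontal side, with $V$ in place of $H$.

The variation that first appears on arms turns out to be summable over all cells. We shall show that, for continuous $f$, its tail alone controls the energy.

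*Step 1: summability.* By uniform continuity, the variation along a segment is at most the lower limit of the variations of $P_jf$ along the corresponding rows. Since $\sigma=\frac12$, Fatou's lemma gives $\sum_{w\in T_n}(H(w)+V(w))\le C\mathcal N(f)$ for all $n$.

The quantity $H(w)$ is the sum of $H$ over the six children that are not horizontal arms, and similarly for $V$. So in passing from level $n$ to level $n+1$, the total increases by $\sum_{w\in T_n}e(w)$, where
$$e(w)=H(w^\leftarrow)+H(w^\rightarrow)+V(w^\uparrow)+V(w^\downarrow).$$
Let $e^*(w)$ be the sum of $e$ over $w$ and all its descendants. Then
$$\sum_{w\in T_n}e^*(w)\to0.\tag{7.2}$$

*Step 2: the top row of a cell.* Fix a cell $u$. For $y\in\mathbf C\cap[\frac23,1]$ put
$$\Psi(y)=\sup_{0\le x\le1}|f\circ F_u(x,y)-\bar f(u^\uparrow)|.$$
The function $y\mapsto\int f\circ F_u(\frac{1+x}3,y)\,m(dx)$ on $[\frac23,1]$ has $\bar f(u^\uparrow)$ as an average. Its oscillation is at most $V(u^\uparrow)/q(u^\uparrow)$. It differs from $f\circ F_u(x,y)$ by at most the variation along the segment at height $y$. Hence
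$$q(u)\int_{[2/3,1]}\Psi\,dm\le H(u)+V(u^\uparrow).\tag{7.3}$$

*Step 3: from the top row to the bottom row.* We claim that
$$q(u)|\bar f(u^\uparrow)-\bar f(u)|\le C\big(H(u)+e^*(u)\big).\tag{7.4}$$
Let $e'(u)$ be the sum of $e$ over $u$ and its children. Inequality (7.3) compares $\bar f(u^\uparrow)$ with $\bar f(u^{\nwarrow\downarrow})$. The vertical arm $u^{\nwarrow\downarrow}$ lies directly above the vertical arm $u^{\leftarrow\uparrow}$. So (7.1) gives
$$q(u)|\bar f(u^\uparrow)-\bar f(u^{\leftarrow\uparrow})|\le C(H(u)+e'(u)).$$
Put $\Delta(u)=\bar f(u^\uparrow)-\bar f(u^\downarrow)$. The last inequality and its three mirror images yield
$$q(u)|\Delta(u)|\le q(u^\leftarrow)|\Delta(u^\leftarrow)|+q(u^\rightarrow)|\Delta(u^\rightarrow)|+C(H(u)+e'(u)).$$

Iterate this $j$ times. The remaining terms involve $2^j$ cells of weight $2^{-j}q(u)$, so their sum tends to zero by the continuity of $f$. All cells after the first are horizontal arms, so the errors add up to at most $C(H(u)+e^*(u))$.

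Finally, (7.3) and its mirror image show that $\bar f(u)$ is within $C(H(u)+e(u))/q(u)$ of $\frac12(\bar f(u^\uparrow)+\bar f(u^\downarrow))$. This proves (7.4).

*Step 4: attached arms.* Put $\kappa(u)=H(u)+e^*(u)$ for a horizontal arm and $\kappa(u)=V(u)+e^*(u)$ for a vertical arm. Say that $y^\downarrow$ is *attached* to the top of a horizontal arm $u$ if $|y|\ge|u|$ and the bottom side of $y$ lies in the top side of $u$. Attachment to the bottom of a horizontal arm, and to the left or right of a vertical arm, is defined by symmetry.

Suppose that arms $a$ of pairwise distinct levels are attached to one side of $u$. We claim that
$$\sum_aq(a)|\bar f(a)-\bar f(u)|\le C\Big(\kappa(u)+\sum_a\kappa(a)\Big).\tag{7.5}$$

We may assume that $u$ is horizontal and the side is the top. Let $|a|=|u|+j$, and let $s$ be the cell of the same level directly below $a$. Then $s$ is a vertical arm inside $u$. In the coordinates of $u$, the bottom third of $s$ has heights in
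$$Y_j=[1-3^{-j},\,1-2\cdot3^{-j-1}],\qquad m(Y_j)=2^{-j-1}.$$
The mean of $f$ over the lower half of $F_s(\mathbf C\times\mathbf C)$ is within $V(s)/q(s)$ of $\bar f(s)$. It is also within $2^{j+1}\int_{Y_j}\Psi\,dm$ of $\bar f(u^\uparrow)$. Together with (7.1), this gives
$$q(a)|\bar f(a)-\bar f(u^\uparrow)|\le V(a)+2V(s)+2q(u)\int_{Y_j}\Psi\,dm .$$
The intervals $Y_j$ are disjoint, $\sum V(s)\le e^*(u)$, and $\sum q(a)\le q(u)$. So (7.5) follows from (7.3) and (7.4).

*Step 5: around a corner of the hole.* We claim that, for every cell $w$,
$$q(w)|\bar f(w^\leftarrow)-\bar f(w^\uparrow)|\le Ce^*(w).\tag{7.6}$$
Let $z=w^\nwarrow$. Let $\mathcal G_n$ be the set of the $2^n$ cells obtained from $z^\searrow$ by passing $n$ times to the child $\nwarrow$ or $\searrow$. Consider the non-overlapping arms
$$\mathcal T=\{w^\leftarrow,z^\downarrow\}\cup\{y^\downarrow,y^\leftarrow:y\in\textstyle\bigcup_n\mathcal G_n\}.$$
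Every member of $\mathcal T$ except $w^\leftarrow$ is attached to a member of smaller level, as follows.

- The arm $z^\downarrow$ is attached to $w^\leftarrow$.
- The arm $y^\downarrow$ is attached to $y_0^\leftarrow$, where $y_0$ is the cell at which the descent from $z^\searrow$ to $y$ last chose $\nwarrow$. If there is no such cell, it is attached to $w^\leftarrow$.
- The arm $y^\leftarrow$ is attached to $y_0^\downarrow$, where $y_0$ is the cell at which that descent last chose $\searrow$. If there is no such cell, it is attached to $z^\downarrow$.

This makes $\mathcal T$ a tree rooted at $w^\leftarrow$. Each arm receives attachments on one side only, and at most one of each level. Consequently an arm of level $j$ lies on the paths to the root of at most $2^{l-j}$ arms of level $l$.

Telescoping along these paths and using (7.5), we obtain
$$\sum_{y\in\mathcal G_n}q(y^\downarrow)|\bar f(y^\downarrow)-\bar f(w^\leftarrow)|\le C\sum_{u\in\mathcal T}\kappa(u)\le Ce^*(w).$$
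Reflection in the diagonal gives the same bound with $y^\rightarrow$ and $w^\uparrow$ in place of $y^\downarrow$ and $w^\leftarrow$.

Now $\sum_{y\in\mathcal G_n}q(y^\downarrow)=q(w)/8$ for all $n$. By continuity, $|\bar f(y^\downarrow)-\bar f(y^\rightarrow)|\to0$ uniformly over $y\in\mathcal G_n$. Letting $n\to\infty$ proves (7.6).

*Step 6: conclusion.* Define $g_n\in\ell(T_n)$ by $g_n(w)=\bar f(w^\uparrow)$. By (7.6) and its mirror images, the values of $\bar f$ on the four arms of $w$ are within $Ce^*(w)/q(w)$ of $g_n(w)$. If $w$ and $w'$ share a side, (7.1) applies to their two facing arms. Therefore
$$q(w)|g_n(w)-g_n(w')|\le C(e^*(w)+e^*(w')).$$
Property (ND) handles the diagonal edges, so (7.2) gives $\mathcal E^n(g_n)\to0$. Since $g_n\to f$ uniformly, Lemma 2.1(1) yields $\mathcal N(f)=0$. Thus $f$ is constant. ∎

## 8. Open problems

**1. Which carpets are regular at $p=1$?** Theorem 1.5 shows that there are only two possibilities and that both occur. We have no criterion that decides between them from the pattern $S$.

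**2. Jump parts.** Suppose that all continuous members of $\mathcal W^1$ are constant. Is there a single set of $\sigma$-finite $\mathcal H^\delta$-measure which contains, up to an $\mathcal H^\delta$-null set, the essential boundary of every set of finite energy? For the standard carpet, Section 7 suggests the union of the midlines and diagonals of all cells.
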